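\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}

\begin{document}
\title{Latent mutations of rare alleles in a spatial population:\\ a universal sampling formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rare alleles in a one-dimensional population which follows the stochastic FKPP equation with recurrent mutation and selection. For a sample of size $n$ from one location, the Ewens sampling formula fails, and we find the formula that replaces it. The probability of $j$ latent mutations with $k_1,\dots,k_j$ copies is asymptotic to $C_j\,n^{-j\kappa}\prod_i\Gamma(k_i+\kappa)/k_i!$. The exponent $\kappa\approx0.776$ comes from the boundary of super-Brownian motion and does not depend on mutation rates, selection or the initial state. A rare allele then has a single origin, and its age does not tend to zero as $n$ grows. For a sample spread over a fixed region, the Ewens formula holds and ages are of order $1/n$. For a window of width $n^{-\beta}$, singletons change abruptly from young to old at $\beta=1/(3-2\kappa)$. The proofs rest on a comparison with a branching population that is uniform over all sampling designs.
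\end{abstract}

\noindent\textit{Keywords:} recurrent mutation, selection, spatial structure, Ewens sampling formula, stochastic FKPP equation, allele age

\section{Introduction}

An allele seen a few times in a large sample may trace back to one mutation or to several. In a well-mixed population with scaled mutation rate $\theta_1$, the theory of these latent mutations has three conclusions. The chance of $k$ copies among $n$ is asymptotically proportional to $n^{-\theta_1}\Gamma(k+\theta_1)/k!$. The copies are divided among mutations by the formula of Ewens (1972). And the mutations are young, with ages of order $1/n$. Wakeley et al.\ (2023) treated the neutral case. Fan and Wakeley (2024) showed that all three conclusions survive selection; see also Joyce and Tavar\'e (1995). They ended by asking what happens in spatial models, in particular the stochastic FKPP equation. We answer this question for selection of any fixed strength. For a sample from one locality, all three conclusions are false.

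Geography is known to affect counts of rare variants. De and Durrett (2007) observed a deficit of them in local samples from a stepping stone model. Steiner et al.\ (2025) studied how the breadth of a sample affects the discovery of rare deleterious variants. Shuai (2023) found the neutral frequency spectrum of evenly spaced samples when lineages coalesce on contact. We know of no earlier large-sample formula for the model below, even without selection.

Let $u_t(x)$ be the frequency of allele $A_1$ at location $x\in\R$ and time $t\in[0,T]$, the other allele being $A_2$. In suitable units of space and time,
\begin{equation}\label{spde}
\partial_tu=\tfrac12\partial_x^2u+\frac{\theta_1}2(1-u)-\frac{\theta_2}2u+\frac\alpha2u(1-u)+\sqrt{u(1-u)}\,\dot W,
\end{equation}
where $\dot W$ is space-time white noise (Shiga, 1988). The mutation rates $\theta_1,\theta_2$ are positive constants. The selection coefficient $\alpha=\alpha(t,x,u)$ is any bounded continuous function, which allows dominance, clines and changing environments. Write $\theta=\theta_1/2$, $g=(\alpha(1-u)-\theta_2)/2$, $\<f_1,f_2\>=\int f_1f_2\,dx$ and $\|f\|=\int|f|\,dx$. The heat semigroup is $P_t$, with kernel $p_t$.

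The sample is taken at time $T$, and each $A_2\to A_1$ mutation is labelled by its age at that time. For an interval $A\subset[0,\infty)$, let $u^A_t(x)$ be the frequency of copies whose label lies in $A$. These fields are nonnegative, continuous, adapted and additive in $A$, with $u=u^{[0,\infty)}\le1$. For $\varphi\in C_c^2(\R)$,
\begin{equation}\label{mp}
M^A_t(\varphi)=\<u^A_t-u^A_0,\varphi\>-\int_0^t\Big[\<u^A_s,\tfrac12\varphi''+g\varphi\>+\theta\,1_A(T-s)\<1-u_s,\varphi\>\Big]ds
\end{equation}
is a martingale, and the covariation of $M^A(\varphi)$ and $M^B(\psi)$ is $\int_0^t\<u_s^{A\cap B}-u_s^Au_s^B,\varphi\psi\>\,ds$. The initial state $A\mapsto u^A_0(x)$ is a measure on $(T,\infty)$. It may be random and is otherwise arbitrary, so stationary populations are included.

This is the tracer system of Durrett and Fan (2016) with many labels. Solutions arise as subsequential limits of infinite-alleles stepping stone models (Handa, 1990), by the usual tightness argument (Mueller and Tribe, 1995). Our results hold for every solution, and uniqueness is not used.

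A \emph{sampling design} is a probability measure $\mu$ on an interval $[-L,L]$. Gronwall's inequality gives
\begin{equation}\label{mean}
\E u^A_t\le C\big(|A\cap[T-t,T]|+P_t\,\E u^A_0\big),
\end{equation}
so $\Xi(A)=\int u^A_T\,d\mu$ extends to a random measure, of mass $\xi\le1$. Given the population, each of $n$ individuals independently carries $A_2$ with probability $1-\xi$, and carries $A_1$ with a label in $A$ with probability $\Xi(A)$.

Let $\mathcal N_1$ be the number of copies of $A_1$ and $K_1$ the number of distinct labels, that is, of latent mutations. List these mutations in uniformly random order. For $\mathbf k=(k_1,\dots,k_j)$ and a product of intervals $B=B_1\times\dots\times B_j$, put
\[
q_n(\mathbf k;B)=\P(K_1=j,\text{ and mutation $i$ has $k_i$ copies and age in $B_i$ for each $i$}).
\]
We omit $B$ when ages are unrestricted, and set $q_n(\emptyset)=\P(\mathcal N_1=0)$. We write $\bar q_n$ when the sample size is Poisson with real mean $n>0$.

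We consider three scenarios: the sample comes from (i) one location, (ii) a fixed region, or (iii) a window that shrinks with $n$. The main result is Theorem~\ref{T:local}, for scenario (i). It involves the constant
\begin{equation}\label{kappa}
\kappa=2\lambda_0-1\in(0,1),
\end{equation}
where $\lambda_0$ is the eigenvalue defined in Appendix~\ref{A:pde}. Numerically $\lambda_0\approx0.8882$ (a computation of Zhu, reported by Hughes, 2019). One consequence is that the ratio of doubletons to singletons tends to $\lambda_0$, whatever the parameters. Theorem~\ref{T:spread} recovers the Ewens formula in scenario (ii), and Theorem~\ref{T:window} locates the transition in scenario (iii).

The eigenvalue was discovered by Mueller et al.\ (2017), who proved that the density $X$ of super-Brownian motion satisfies $\P(0<X_t(x)\le a)\asymp a^\kappa$. We use their analysis, and that of Hughes (2019), as an input. Testing \eqref{spde} against the log-Laplace equation of super-Brownian motion is an idea of Tribe (1995), developed by Barnes et al.\ (2024) to study coming down from infinity. Our events have vanishing probability, so we need small \emph{relative} errors, for several interacting mutant families at once. These estimates are the subject of Section~\ref{S:general}.

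\section{Sample frequencies under an arbitrary design}\label{S:general}

In this section we compare sampling probabilities with those of a branching population, uniformly in $\mu$ and $n$.

\subsection{Bounds for sampling probabilities}

Let $V[f]$ be the solution of
\begin{equation}\label{pde}
\partial_rV=\tfrac12\partial_x^2V-\tfrac12V^2,\qquad V_0=f.
\end{equation}
Put $V^n=V[n\mu]$ and $U^n=n\,\partial_nV^n$. Then $U^n$ solves the linearized equation
\begin{equation}\label{lin}
\partial_rU=\tfrac12\partial_x^2U-VU
\end{equation}
with $V=V^n$ and $U_0=n\mu$. Thus $U^n/n$ is the density of a Brownian motion killed at rate $V^n$. Informally, $V^n_r$ is the density of ancestral lineages at time $r$ before sampling, and $U^n_r$ is the density of those with exactly one sampled descendant. Set $\nu(t)=\int_0^t\|U^n_r\|\,dr$.

\begin{thm}[Arbitrary designs]\label{T:general}
Uniformly over $n>0$ and all designs on $[-L,L]$,
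\[
\bar q_n(\emptyset)\asymp\exp\Big(-\theta\int_0^1\|V^n_r\|\,dr\Big),\qquad \bar q_n(1)\asymp\bar q_n(\emptyset)\,\nu(2).
\]
With the same uniformity, for $0<t\le2$,
\[
\frac{\bar q_n(1;[0,t))}{\bar q_n(1)}\le C\,\frac{\nu(t)}{\nu(2)},\qquad
\frac{\bar q_n(1;[t,\infty))}{\bar q_n(1)}\le C\Big(t+1-\frac{\nu(t)}{\nu(2)}\Big).
\]
\end{thm}

So a deterministic equation decides whether singletons are young. The proof is at the end of this section.

\subsection{Moment equations backward in time}

Fix $j\ge0$, numbers $z_1,\dots,z_j\in(0,1]$ and intervals $B_1,\dots,B_j$. Write $V=V^n$, $V^i=V^{nz_i}$ and $U^i=U^{nz_i}$, and put
\[
\tau_0=\min(1,T/2),\qquad Z(r)=\exp\Big(-\theta\int_0^r\|V_s\|\,ds\Big),\qquad Z=Z(\tau_0).
\]
By \eqref{basic}, $\|V_r\|\le C/r$ and hence $Z(r)\le CZr^{-C}$ for $r\le\tau_0$. Constants may depend on the law of the population and on $L$, $j$ and $\mathbf z$, but never on $\mu$, $n$ or $B$.

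Take nested finite partitions of $[0,\infty)$ into intervals, called classes. Assume that each $B_i$ is a union of classes and that the mesh tends to zero on bounded sets. The symbol $\eps$ denotes any quantity that tends to zero along these partitions for fixed $n$, uniformly in time and space variables. This limit is always taken first.

For $J\subset[j]=\{1,\dots,j\}$, let $\mathbf a=(a_i)_{i\in J}$ range over tuples of \emph{distinct} classes with $a_i\subset B_i$. Evaluate frequencies at time $T-r$, and $V,V^i,U^i$ at time $r$. Define
\begin{gather*}
h=uV-\sum_{i\in J}u^{a_i}(V-V^i),\qquad h_i=u^{a_i}U^i,\qquad \Pi_J=\prod_{i\in J}\|h_i\|,\\
\Phi_J=\sum_{\mathbf a}e^{-\|h\|}\,\Pi_J,\qquad G_J(r)=Z(r)\,\E\Phi_J .
\end{gather*}
Since the frequencies are continuous, $G_J$ is continuous at $r=0$. Given $\Xi$, the class counts in a Poisson sample are independent Poisson variables. The partitions eventually separate the labels in any finite sample, so bounded convergence gives
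\begin{equation}\label{gf}
G_{[j]}(0)+\eps=\mathcal G_n(\mathbf z):=j!\sum_{\mathbf k}\bar q_n(\mathbf k;B)\prod_{i=1}^jk_iz_i(1-z_i)^{k_i-1}.
\end{equation}

Two nonnegative terms will need separate treatment. One measures competition between families, and the other the depletion of $A_2$ by existing copies of $A_1$:
\[
D_J=Z(r)\,\E\sum_{\mathbf a}e^{-\|h\|}\sum_{i<l}\<h_i,h_l\>\Pi_{J\setminus\{i,l\}},\qquad
\widetilde D_J=\theta Z(r)\sum_{i\in J}1_{B_i}(r)\,\E\big[\<u,U^i\>\Phi_{J\setminus i}\big].
\]

\begin{lemma}\label{L:ode}
For every $p\ge1$ and almost every $r\in(0,\tau_0)$,
\[
\Big|G_J'+\theta\sum_{i\in J}1_{B_i}(r)\|U^i_r\|\,G_{J\setminus i}-D_J-\widetilde D_J\Big|
\le Cr^{-7/8}G_J+C_p\,r^pZ\prod_{i\in J}\|U^i_r\|+\eps .
\]
The same holds on $(r_0,\tau_0)$ if each $U^i$ is replaced by the solution of \eqref{lin}, with killing rate $V^i$, started from a unit point mass at time $r_0$.
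\end{lemma}

\begin{proof}
At positive times our test functions are smooth with Gaussian tails, so \eqref{mp} extends to them. Apply It\^o's formula to $e^{-\|h\|}\Pi_J$ in forward time. The terms arising from $u^{A\cap B}$ in the covariation cancel, by \eqref{pde} and \eqref{lin}. Apart from mutation to $A_1$, the drift is
\[
e^{-\|h\|}\Big\{-\<\tfrac12h+g,h\>\Pi_J+\sum_i\<h+g,h_i\>\Pi_{J\setminus i}-\sum_{i<l}\<h_i,h_l\>\Pi_{J\setminus\{i,l\}}\Big\}.
\]
Mutation feeds only the class $a_*$ that contains $r$. Its contribution to the drift of $\Phi_J$ is
\[
-\theta\<1-u,V\>\Phi_J+\theta\sum_{i\in J}1_{B_i}(r)\<1-u,U^i\>\Phi_{J\setminus i},
\]
up to an error of at most $C(n)\<u^{a_*},V+\sum_iU^i\>$. By \eqref{mean}, this error has mean $\eps$. The term $-\theta\|V\|\Phi_J$ cancels against the derivative of $Z(r)$. Since $0\le h\le uV$, the left side in the lemma is therefore at most
\begin{equation}\label{rem}
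CZ(r)\,\E\big[(1+\|uV\|_\infty)(1+\<u,V\>)\,\Phi_J\big]+\eps .
\end{equation}

Let $H$ be the H\"older seminorm of order $1/3$ of $u_{T-r}$ on $[-L-2,L+2]$. The drift and noise coefficients in \eqref{spde} are bounded. Hence the mild form of the equation and Kolmogorov's criterion bound every moment of $H$, uniformly in $r\le\tau_0$. For $|x|\le L+1$, compare $u(x)V(x)$ with the average of $uV$ over $[x,x+r^{3/4}]$, using the first two bounds in \eqref{basic}. For $|x|>L+1$ we have $V\le C$. The result is
\begin{equation}\label{key}
\|uV\|_\infty\le Cr^{-3/4}\big(1+H+\<u,V\>\big).
\end{equation}
On the event that $H$ and $\<u,V\>$ are both at most $r^{-1/16}$, the factor multiplying $\Phi_J$ in \eqref{rem} is at most $Cr^{-7/8}$. Off this event it is at most $Cr^{-2}$.

By concavity, $h\ge z_*uV$ with $z_*=\min(1,z_1,\dots,z_j)$. Thus $\Phi_J\le e^{-z_*\<u,V\>}\prod_{i\in J}\|U^i\|$. The mean of $e^{-z_*\<u,V\>}$ off the event is smaller than every power of $r$. This absorbs both $r^{-2}$ and $Z(r)/Z$. The argument used no property of $U^i$ beyond \eqref{lin}, positivity and bounded mass, so it also proves the last assertion.
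\end{proof}

For lower bounds we need the following fact, which is proved in Appendix~\ref{A:proofs}.

\begin{lemma}\label{L:support}
For all $t\in(0,T]$, $L'<\infty$ and $\eta>0$, we have $\P(u_t\le\eta\text{ on }[-L',L'])>0$.
\end{lemma}

Let $\tau=\tau_0$, or let $\tau<\tau_0$ be such that every $B_i\subset[0,\tau)$. Constants will not depend on $\tau$. Put $R_i(r)=\int_r^{2\tau}\|U^i_s\|\,ds$. The killing rate at time $s$ is at most $2/s$, so
\begin{equation}\label{massR}
\|U^i_r\|\le2R_i(r)/r\qquad\text{for }r\le\tau .
\end{equation}

\begin{lemma}\label{L:bounds}
We have $G_\emptyset(r)\asymp Z$ on $[0,\tau_0]$. For $0<r\le\tau$,
\[
G_J(r)\le CZ\prod_{i\in J}R_i(r)+\eps,\qquad D_J(r)\le r^{-1/2}\Big(CZ\prod_{i\in J}R_i(r)+\eps\Big).
\]
\end{lemma}

\begin{proof}
\emph{Upper bounds on $G_J$.} Use Lemma~\ref{L:ode}, discarding $D_J$ and $\widetilde D_J$, whose sign is favorable. Since $r^{-7/8}$ is integrable, Gronwall's inequality from time $\tau_0$ gives $G_\emptyset\le CZ$. For $J\ne\emptyset$ it gives
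\[
G_J(r)\le CG_J(\tau)+C\int_r^\tau\Big(\sum_{i\in J}\|U^i_s\|G_{J\setminus i}(s)+s^jZ\prod_{i\in J}\|U^i_s\|\Big)ds+\eps .
\]
If $\tau<\tau_0$, then $G_J(\tau)=0$ by \eqref{mean}. Otherwise $G_J(\tau)\le Z\prod\|U^i_{\tau_0}\|$. The bound follows from \eqref{massR} by induction on $|J|$.

\emph{The bound on $D_J$.} Repeat this argument with $U^i$ started from $\delta_{x_i}$ at time $r$. For all points $x_i$, distinct or not, it gives
\[
Z(r)\,\E\sum_{\mathbf a}e^{-\|h\|}\prod_{i\in J}u^{a_i}(x_i)\le CZ\prod_{i\in J}m^i_r(x_i)+\eps .
\]
Here $m^i_r(x)$ is the mean time lived during $[r,2\tau]$ by a Brownian motion started from $(r,x)$ and killed at rate $V^i$. Integrate this inequality to bound $D_J$. Since $\<U^i_r,m^i_r\>=R_i(r)$ and $\|U^i_r\|_\infty\le nr^{-1/2}$, it suffices to show that
\[
\|U^i_rm^i_r\|_\infty\le Cr^{-1/2}R_i(r).
\]
Drop the index $i$ and put $s=r/2$. Then
\[
U_r\le P_sU_s,\qquad m_r\le P_s(s+m_{3s}),\qquad P_{2s}U_s\le9U_{3s}.
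\]
Also $p_s(y-x)p_s(x-y')\le(\pi s)^{-1/2}p_{2s}(y-y')$. Therefore
\[
U_r(x)m_r(x)\le Cr^{-1/2}\<U_{3s},s+m_{3s}\>\le Cr^{-1/2}R(r).
\]

\emph{The lower bound on $G_\emptyset$.} For $\delta\le\tau_0/2$, condition on the event that $u_{T-2\delta}\le\delta$ on $[-L-3,L+3]$. It has positive probability by Lemma~\ref{L:support}. Use the mild form of \eqref{spde} from time $T-2\delta$. It shows that the conditional moments of $H$ are bounded uniformly in $\delta$ and $r\le\delta$. It also shows that $u_{T-\delta}$ has conditional mean at most $C\delta$ on $[-L-2,L+2]$. Hence $\<u_{T-\delta},V_\delta\>$ has bounded conditional mean.

Let $\widehat G$ be the conditional version of $G_\emptyset$. Jensen's inequality and the proof of Lemma~\ref{L:ode} give
\[
cZ\le\widehat G(\delta)\le C\big(\widehat G(r)+\delta Z\big)\qquad\text{for }r\le\delta,
\]
with $c$ and $C$ independent of $\delta$. Fix $\delta$ small enough to absorb the last term, and multiply by the probability of the event. This proves the bound for $r\le\delta$. For $r\ge\delta$, use $G_\emptyset(r)\ge Ze^{-\|V_\delta\|}$.
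\end{proof}

\subsection{An expansion with small relative error}

Define $b_i(\delta)=\theta\int_0^\delta1_{B_i}(r)\|U^i_r\|\,dr$ and
\[
\omega_i(r)=\sup\big\{\<f,U^i_r\>:0\le f\le1,\ \<f,V_r\>\le r^{-1/16}\big\},\qquad
\Delta(\delta)=\delta^{1/8}+\sum_{i=1}^j\frac{\int_0^\delta\omega_i(r)\,dr}{R_i(0)} .
\]

\begin{prop}\label{P:main}
For $0<\delta\le\tau$,
\[
\mathcal G_n(\mathbf z)=\sum_{J\subset[j]}G_J(\delta)\prod_{i\notin J}b_i(\delta)+O\Big(\Delta(\delta)\,Z\prod_{i=1}^jR_i(0)\Big)+\eps .
\]
\end{prop}

\begin{proof}
Split $\widetilde D_J$ according to whether $\<u,V\>\le r^{-1/16}$. As in Lemma~\ref{L:ode},
\[
\widetilde D_J\le\theta\sum_{i\in J}\omega_iG_{J\setminus i}+C_pr^pZ\prod_{i\in J}\|U^i\|.
\]
Lemmas~\ref{L:ode} and \ref{L:bounds}, together with \eqref{massR}, now give
\[
\Big|G_J'+\sum_{i\in J}b_i'G_{J\setminus i}\Big|\le CZ\Big(r^{-7/8}+\sum_i\frac{\omega_i(r)}{R_i(0)}\Big)\prod_{i\in J}R_i(0)+\eps\,r^{-1/2}.
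\]
The derivative of $\sum_JG_J\prod_{i\notin J}b_i$ is $\sum_J\big(G_J'+\sum_{i\in J}b_i'G_{J\setminus i}\big)\prod_{i\notin J}b_i$. Integrate over $(0,\delta)$, and use $b_i\le\theta R_i(0)$ and \eqref{gf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
The first estimate is $G_\emptyset(0)\asymp Z$. Now take $j=1$ and $z_1=1$. Then $G=G_{\{1\}}$ does not depend on the partition, and $G(0)=\bar q_n(1;B_1)$. Note that $\nu$ is concave.

If $B_1=[0,\infty)$, then $D_{\{1\}}=0$ and $\widetilde D_{\{1\}}=\theta G$. Lemmas~\ref{L:ode} and \ref{L:bounds} give $-G'\ge cZ\|U_r\|-Cr^{-7/8}G$ for $r$ below a fixed $\delta_1>0$. Thus $G(0)\ge cZ\nu(\delta_1)\ge c'Z\nu(2)$. Lemma~\ref{L:bounds} gives the matching upper bound.

For the age bounds we may assume $t<\tau_0$. If $B_1=[0,t)$, apply Lemma~\ref{L:bounds} with $\tau=t$. If $B_1=[t,\infty)$, the source term vanishes on $(0,t)$. Then $G(0)\le CG(t)+CZt\,\nu(t)$, and $G(t)\le CZ(\nu(2)-\nu(t))$.
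\end{proof}

Finally, we record how to pass from $\mathcal G_n$ to samples of fixed size.

\begin{lemma}\label{L:fixed}
Suppose that $n^a\mathcal G_n(\mathbf z)\to j!\sum_{\mathbf k}Q(\mathbf k)\prod_ik_iz_i(1-z_i)^{k_i-1}<\infty$ for every $\mathbf z\in(0,1]^j$. Then $n^aq_n(\mathbf k;B)\to Q(\mathbf k)$. This remains true for $B_i=[0,t_i/n)$, if the hypothesis holds for all $t_i$ and $Q$ is continuous in them.
\end{lemma}

\begin{proof}
The continuity theorem for power series with nonnegative coefficients gives $n^a\bar q_n\to Q$. Put $k=\sum k_i$. There is a variable $W\in[0,1]$, depending only on $\Xi$, $\mathbf k$ and $B$, such that
\[
q_n=\frac{n!}{(n-k)!}\,\E[(1-\xi)^{n-k}W],\qquad\bar q_n=n^k\,\E[e^{-n\xi}W].
\]
For $\xi\le\eta\le1/2$ we have $e^{-n(1+2\eta)\xi}\le(1-\xi)^{n-k}\le e^{-(n-k)\xi}$. The event $\xi>\eta$ contributes exponentially little. Let $n\to\infty$ and then $\eta\to0$.
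\end{proof}

\section{Latent mutations conditional on the sample}

\subsection{Scenario (i): a large sample from one location}

Here $\mu=\delta_0$. Since $\|V^n_r\|\le Cr^{-1/2}$ is integrable, allele $A_1$ is absent from the location with positive probability. Informally, a few copies are seen when the location lies near the edge of the territory of one mutant family. Families of age $r$ contribute in proportion to $r^{-\lambda_0}$. Because $\lambda_0<1$, young families do not dominate.

\begin{thm}[Sampling formula at one location]\label{T:local}
Let $\mu=\delta_0$. Then $q_n(\emptyset)\to\gamma_0:=\P(u_T(0)=0)>0$. For each $j\ge1$ there is a finite nonzero measure $\gamma_j$ on $(0,\infty)^j$ such that, for all $\mathbf k$ and $B$,
\begin{equation}\label{formula}
\lim_{n\to\infty}n^{j\kappa}q_n(\mathbf k;B)=\frac{\gamma_j(B)}{j!}\prod_{i=1}^j\frac{\Gamma(k_i+\kappa)}{\Gamma(1+\kappa)\,k_i!}.
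\end{equation}
There is a universal constant $c_*>0$ such that
\begin{equation}\label{smallage}
\gamma_j\big([0,t)^j\big)\sim\gamma_0\big(c_*\theta_1t^{1-\lambda_0}\big)^j\qquad\text{as }t\downarrow0.
\end{equation}
Write $|\gamma_1|$ for the mass of $\gamma_1$. The following hold for fixed $k\ge1$.
\begin{itemize}
\item[(i)] $\displaystyle\P(\mathcal N_1=k)\sim|\gamma_1|\,\frac{\Gamma(k+\kappa)}{\Gamma(1+\kappa)\,k!}\,n^{-\kappa}$. In particular, $\dfrac{\P(\mathcal N_1=2)}{\P(\mathcal N_1=1)}\to\lambda_0$.
\item[(ii)] For $1\le j\le k$, $n^{(j-1)\kappa}\,\P(K_1=j\mid\mathcal N_1=k)$ has a finite positive limit.
\item[(iii)] Given $\mathcal N_1=k$, we have $K_1\to1$ in probability. The age of the mutation converges in law, without rescaling, to $\gamma_1/|\gamma_1|$.
\item[(iv)] $\P(0<u_T(0)\le a)\sim|\gamma_1|\,a^\kappa/(\kappa\Gamma(1+\kappa))$ as $a\downarrow0$.
\end{itemize}
\end{thm}

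\begin{proof}
We have $Z\asymp1$, so Theorem~\ref{T:general} gives $\gamma_0=\lim\bar q_n(\emptyset)>0$. Clearly $q_n(\emptyset)$ has the same limit.

Apply Proposition~\ref{P:main} with $\tau=\tau_0$. By \eqref{mmp}, $n^\kappa R_i(0)\asymp1$ and $n^\kappa\omega_i(r)\le n^\kappa\|U^i_r\|\le Cr^{-\lambda_0}$. Lemma~\ref{L:bounds} controls the terms with $J\ne[j]$. With $\rho=\min(1/8,1-\lambda_0)$ we obtain
\begin{equation}\label{cauchy}
n^{j\kappa}\mathcal G_n(\mathbf z)=n^{j\kappa}G_{[j]}(\delta)+O(\delta^\rho)+\eps ,
\end{equation}
uniformly in $B$ and $n\ge1$.

Fix $\delta$. As $n\to\infty$, both $V_\delta$ and $V^i_\delta$ tend to $V^\infty_\delta$ in $L^1$, and $n^\kappa U^i_\delta\to z_i^{-\kappa}\Psi_\delta$ in $L^1$. The class frequencies sum to at most one, so $n^{j\kappa}G_{[j]}(\delta)$ converges uniformly over partitions. Let $\Xi_\delta(A)=\<u^A_{T-\delta},\Psi_\delta\>$, and let $B_{\ne}$ be the set of points of $B$ with distinct coordinates. After refinement, the limit is $\gamma_{j,\delta}(B)\prod_iz_i^{-\kappa}$, where
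\[
\gamma_{j,\delta}(B)=e^{-\theta\int_0^\delta\|V^\infty_r\|dr}\;\E\Big[e^{-\<u_{T-\delta},V^\infty_\delta\>}\,\Xi_\delta^{\otimes j}(B_{\ne})\Big].
\]
The left side of \eqref{cauchy} does not involve $\delta$. So the finite measures $\gamma_{j,\delta}$ converge as $\delta\downarrow0$, uniformly over products of intervals, to a finite measure $\gamma_j$. It gives no mass to age zero, since $\gamma_{j,\delta}$ gives none to ages below $\delta$. Moreover,
\[
n^{j\kappa}\mathcal G_n(\mathbf z)\to\gamma_j(B)\prod_iz_i^{-\kappa}.
\]
Now \eqref{formula} follows from Lemma~\ref{L:fixed} and the binomial series
\[
z^{-\kappa}=\sum_{k\ge1}\frac{\Gamma(k+\kappa)}{\Gamma(1+\kappa)\,k!}\;kz(1-z)^{k-1}.
\]

To prove \eqref{smallage}, take $B_i=[0,t)$, $z_i=1$ and $\tau=\delta=t$. Only $J=\emptyset$ contributes to the sum in Proposition~\ref{P:main}. We have $G_\emptyset(t)=G_\emptyset(0)+O(t^{1/8})$. We also have $n^\kappa b_i(t)\to c_*\theta_1t^{1-\lambda_0}$, with $c_*=\|\Psi_1\|/(2-2\lambda_0)$. Since $R_i(0)\le2b_i(t)/\theta$, it remains to show that $\limsup_n\Delta(t)\to0$ as $t\downarrow0$.

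For fixed $r$ and large $n$, every $f$ in the definition of $\omega_i(r)$ satisfies $\<f,V^\infty_r\>\le2r^{-1/16}$. That is, $\int f(\sqrt r\,y)F(y)\,dy\le2r^{7/16}$. The function $F$ is positive and continuous, and $\Psi_1$ is integrable. So $\int f(\sqrt r\,y)\Psi_1(y)\,dy\to0$ as $r\downarrow0$, uniformly over such $f$. Hence $\limsup_nn^\kappa\omega_i(r)=o(r^{-\lambda_0})$. Integrating, with the domination above, proves the claim. This establishes \eqref{smallage}, and with it $\gamma_j\ne0$.

Parts (i)--(iii) follow by summing \eqref{formula} over $\mathbf k$. For (iv), integrate $\E[u_T(0)e^{-nu_T(0)}]\sim|\gamma_1|n^{-1-\kappa}$ from $n$ to infinity and apply Karamata's Tauberian theorem.
\end{proof}

Given $K_1$ and $\mathcal N_1$, formula \eqref{formula} makes the sizes of the mutations asymptotically independent of their ages. The sizes have the weights of a Gibbs partition of index $-\kappa$ (Gnedin and Pitman, 2006). The Ewens formula has index zero.

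\subsection{Scenario (ii): a large sample from a fixed region}

Now $\mu(dx)=\phi(x)\,dx$, where $\phi$ is continuous and positive on a compact interval $I$ and zero outside it. The relevant mutations are so recent that their descendants have hardly moved. The mutation parameter is the total rate $\theta_I=\theta_1|I|$, whatever the sampling density.

\begin{thm}[Ewens formula for a region]\label{T:spread}
There is $C_*\in(0,\infty)$ such that, for all $j\ge0$, all $\mathbf k$ and all $t_i\in(0,\infty]$,
\[
\lim_{n\to\infty}n^{\theta_I}q_n\Big(\mathbf k;\prod_i[0,t_i/n)\Big)=\frac{C_*}{j!}\prod_{i=1}^j\frac{\theta_1}{k_i}\int_I\Big(\frac{t_i\phi(x)}{2+t_i\phi(x)}\Big)^{k_i}dx .
\]
In particular, given $\mathcal N_1=k$, the partition into latent mutations converges to the Ewens distribution with parameter $\theta_I$, and the ages are of order $1/n$.
\end{thm}

\begin{proof}
Let $v^n_r=n\phi/(1+n\phi r/2)$. By \eqref{flat},
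\begin{equation}\label{flat2}
\limsup_{n\to\infty}\int_0^\delta\|V^n_r-v^n_r\|\,dr\le C\sqrt\delta .
\end{equation}
Hence $n^{\theta_I}Z(\delta)=\exp\big(-\theta_1\int_I\log(\phi\delta/2)\,dx+O(\sqrt\delta)+o(1)\big)$. Proposition~\ref{P:main} with $j=0$, and Lemma~\ref{L:bounds}, give
\[
\bar q_n(\emptyset)=\big(1+O(\delta^{1/8})\big)\,Z(\delta)\,\E e^{-\<u_{T-\delta},V^n_\delta\>}.
\]
The last expectation decreases to a positive limit. So the upper and lower limits of $n^{\theta_I}\bar q_n(\emptyset)$ are finite and positive, with ratio $1+O(\delta^{1/8})$. They therefore equal a common value $C_*$.

By \eqref{flat2}, for finite $t$ the concave functions $z\mapsto\int_0^{t/n}\|V^{nz}_r\|\,dr$ converge to $2\int_I\log(1+z\phi t/2)\,dx$. For fixed $r>0$, the functions $V^{nz}_r$ and $V^n_r$ have the same limit. Together with \eqref{basic} and \eqref{flat2}, this shows that $\int_0^\delta(\|V^{nz}_r\|-\|V^n_r\|)\,dr\to2|I|\log z$. Concavity allows us to differentiate both limits in $z$. For every $\delta\in(0,2]$ we get
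\begin{equation}\label{young}
\int_0^{t/n}\|U^{nz}_r\|\,dr\to2\int_I\frac{z\phi t}{2+z\phi t}\,dx,\qquad\int_0^\delta\|U^{nz}_r\|\,dr\to2|I| .
\end{equation}

Take $\tau=\tau_0$. Then $R_i(0)\to2|I|$ and $R_i(\delta)\to0$. By Lemma~\ref{L:bounds}, only $J=\emptyset$ survives in Proposition~\ref{P:main}. Since $U^i\le V$, we have $\omega_i(r)\le r^{-1/16}$ and $\Delta(\delta)\le C\delta^{1/8}$. Letting $n\to\infty$ and then $\delta\to0$ gives
\[
n^{\theta_I}\mathcal G_n(\mathbf z)\to C_*\prod_i\theta_1\int_I\frac{z_i\phi t_i}{2+z_i\phi t_i}\,dx .
\]
The integrand equals $\sum_{k\ge1}z_i(1-z_i)^{k-1}\big(\phi t_i/(2+\phi t_i)\big)^k$, so Lemma~\ref{L:fixed} applies. When all $t_i=\infty$, the limit is $C_*\prod_i(\theta_I/k_i)/j!$, which is proportional to the Ewens formula in random order.
\end{proof}

\subsection{Scenario (iii): a large sample from a shrinking window}

Let $\mu$ be uniform on $[0,w]$, where $w=n^{-\beta}$ and $0<\beta<1$. A singleton can be a new mutation inside the window, or it can belong to an old family that just reaches an edge of the window. The first source has weight $n^{-\beta}$. The second turns out to have weight $n^{-\sigma+o(1)}$, with $\sigma=(1-\beta)/2+\kappa\beta$. The exponents agree at
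\[
\beta_c=\frac1{3-2\kappa}\approx0.691 .
\]

\begin{thm}[Transition in the age of a singleton]\label{T:window}
We have $\P(\mathcal N_1=1)=n^{-\min(\beta,\sigma)+o(1)}$. Let $\mathcal T_n$ be the age of the mutation given $\mathcal N_1=1$.
\begin{itemize}
\item[(i)] If $\beta<\beta_c$, then $\log(n^{1+\beta}\mathcal T_n)$ is tight.
\item[(ii)] If $\beta>\beta_c$, then $\P(\mathcal T_n<n^{-\eta})\to0$ for every $\eta>0$.
\end{itemize}
\end{thm}

The weight of old families is given by the next lemma, which is proved in Appendix~\ref{A:proofs}.

\begin{lemma}\label{L:edge}
Let $\bar V=V[N1_{[0,1]}]$ and $\bar U=N\partial_N\bar V$. For each fixed $A$, as $N\to\infty$,
\[
\|\bar U_t\|=N^{-1/2+o(1)}\,t^{-\lambda_0}\qquad\text{uniformly for }1\le t\le N^A .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:window}]
Since $\|V^n_r\|\le\min\{n,\,C(w+\sqrt r)/r\}$, Theorem~\ref{T:general} gives $\bar q_n(\emptyset)\asymp1$. With $N=nw$ we have $V^n_r(x)=w^{-2}\bar V_{r/w^2}(x/w)$. Hence $\nu(w^2t)=w\int_0^t\|\bar U_s\|\,ds$. By \eqref{young} and Lemma~\ref{L:edge},
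\[
\nu(tw/n)\sim\frac{2t}{2+t}\,w,\qquad\nu(w^2)\sim2w,\qquad\nu(r)-\nu(w^2)\le n^{-\sigma+o(1)}r^{1-\lambda_0}\quad(w^2\le r\le2).
\]
The last relation is an equality at $r=2$.

If $\beta<\beta_c$, then $\sigma>\beta$ and $\nu(tw/n)/\nu(2)\to t/(2+t)$. If $\beta>\beta_c$, then $\nu(n^{-\eta})/\nu(2)$ is at most a negative power of $n$. Theorem~\ref{T:general} now proves all the assertions for Poisson samples. The same estimates hold for means $n/2$ and $2n$ with the same window. They transfer to fixed sample size because
\[
q_n(1;B)\le2\bar q_{n/2}(1;B),\qquad q_n(1)\ge\tfrac12\bar q_{2n}(1)-ne^{-n}.\qedhere
\]
\end{proof}

\section{Discussion}

In a one-dimensional habitat, what a rare allele says about its origin depends on how the sample was collected. A regional sample behaves like one from a well-mixed population. In a local sample, the probability of $k$ copies falls off like $k^{\kappa-1}\approx k^{-0.22}$, much more slowly than the familiar $1/k$. The age of the allele is then asymptotically unrelated to its count.

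These counts could mislead. The distribution in Theorem~\ref{T:local}(i) has the same shape as in a well-mixed population with $\theta_1=\kappa$. Fitting that model would assign two origins to a doubleton with probability $\kappa/(1+\kappa)\approx0.44$. The true probability tends to zero.

Our results concern the continuum model, in which population density tends to infinity before $n$ does. Selection is arbitrary but fixed. It enters the limits in Theorems~\ref{T:local} and \ref{T:spread} only through $\gamma_j$ and $C_*$, for which we have no closed form. We have not treated selection that grows with $n$. Scaling suggests that the relevant strength in scenario (i) is $|\alpha|\asymp n^2$, rather than the $|\alpha|\asymp n$ of Fan and Wakeley (2024). The value of $\beta_c$ uses the sharp edges of the window, though Theorem~\ref{T:general} applies to other profiles. In two dimensions \eqref{spde} has no function-valued solution, and a different model is needed.

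\appendix
\section{Estimates for the nonlinear heat equation}\label{A:pde}

Let $f$ be a finite measure or a bounded nonnegative function. Then $V_r[f](x)=\mathbb N_x[1-e^{-\<X_r,f\>}]$, where $\mathbb N_x$ is the canonical measure of super-Brownian motion. So $V[f]$ is increasing, concave and subadditive in $f$, and $0\le U^n\le V^n$. If $d$ is the distance from $x$ to the support of $f$, then
\begin{equation}\label{basic}
V_r\le\frac2r,\qquad|\partial_xV_r|\le Cr^{-3/2},\qquad V_r(x)\le\frac{20}r\,e^{-d^2/3r}.
\end{equation}
The first bound is comparison with constant initial data. The second is Duhamel's formula from time $r/2$. For the third, $10r^{-1}e^{-x^2/3r}$ is a supersolution of \eqref{pde} that exceeds $2/r$ at $x=0$. This handles data on a half-line, and subadditivity does the rest.

In scenario (ii), let $x\in I$ be at distance $d$ from $\partial I$, and put $d'=\min(d,r^{1/4})$. Let $c_1$ and $c_2$ be the minimum and maximum of $n\phi$ on $[x-d',x+d']$. By subadditivity and \eqref{basic}, $V^n_r(x)$ lies between $c_1/(1+c_1r/2)$ and $c_2/(1+c_2r/2)$, up to an error $20r^{-1}e^{-d'^2/3r}$. Outside $I$, use \eqref{basic} directly. Let $\operatorname{osc}$ be the modulus of continuity of $\phi$ on $I$. For $r\le2$ we obtain
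\begin{equation}\label{flat}
\|V^n_r-v^n_r\|\le C\operatorname{osc}(r^{1/4})\,\frac n{(1+nr)^2}+Cr^{-1/2}.
\end{equation}

We use three published results.

\begin{itemize}
\item[(a)] As $n\to\infty$, $V_r[n\delta_0](x)$ increases to $V^\infty_r(x)=r^{-1}F(x/\sqrt r)$, where $F$ is positive and continuous (Brezis et al., 1986; Mueller et al., 2017, Section~3). The same pointwise limit holds for any finite initial measures whose masses tend to infinity and whose supports shrink to $\{0\}$ (Marcus and V\'eron, 1999, Proposition~3.10; see Barnes et al., 2024, Section~2.1). By \eqref{basic}, the convergence is uniform in $x$ and holds in $L^1$.

\item[(b)] Let $-\lambda_0$ be the top eigenvalue of $\frac12\partial_x^2-\frac x2\partial_x-F$ on $L^2(p_1\,dx)$, with eigenfunction $\psi_0>0$. Then $1/2<\lambda_0<1$ (Mueller et al., 2017, Section~3).

\item[(c)] For bounded continuous $\varphi$, the variables $n^{2\lambda_0}\int\varphi X_1e^{-nX_1}dx$ converge in $L^2(\mathbb N_0)$. The limit has mean $c\int\varphi\,\psi_0p_1\,dx$, where $c>0$ (Hughes, 2019, Theorems~1.1 and 1.5(a); compare Mueller et al., 2017, Proposition~4.5).
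\end{itemize}

For $\mu=\delta_0$, put $\Psi_r(x)=c\,r^{-\lambda_0}\psi_0(x/\sqrt r)\,p_r(x)$. We claim that
\begin{equation}\label{mmp}
n^\kappa\|U^n_r\|\le Cr^{-\lambda_0},\qquad n^\kappa U^n_r\to\Psi_r\ \text{in }L^1,\qquad n^\kappa\|U^n_r\|\asymp r^{-\lambda_0}\ \text{if }n^2r\ge1 .
\end{equation}
By the scaling $U^n_r(x)=r^{-1}U_1^{n\sqrt r}(x/\sqrt r)$, it is enough to take $r=1$. We have $U^n_1(x)=n\,\mathbb N_0[X_1(x)e^{-nX_1(x)}]$ and $\mathbb N_0(X_1\ne0)<\infty$. So (c) gives weak convergence of $n^\kappa U^n_1$ to $\Psi_1$. Together with $0<\|U^n_1\|\le n$, this proves both mass bounds. Duhamel's formula gives $\|\partial_xU^n_1\|\le C\|U^n_{1/2}\|$, and the Kolmogorov--Riesz theorem upgrades weak convergence to convergence in $L^1$.

\section{Proofs of Lemma \ref{L:support} and Lemma \ref{L:edge}}\label{A:proofs}

\begin{proof}[Proof of Lemma~\ref{L:support}]
The reaction term in the equation for $1-u$ is at least $\theta_2/2-C(1-u)$. Hence $\E[1-u_{t/2}(0)]>0$. By continuity, for all small $d$ and $\eta\le1/8$, the event that $u_{t/2}\le1-6\eta$ on $[-2d,2d]$ has positive probability. Condition on it, and assume $L'\ge d$. We show that $u_t\le3\eta$ on $[-L',L']$ with positive probability.

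On the box $[t/2,t]\times[-L'-d,L'+d]$, add to \eqref{spde} the drift $-K1\{\eta\le u\le1-\eta\}$. This drift acts only where the noise is nondegenerate, so Girsanov's theorem produces it by an equivalent change of measure. Under the new measure, let $\mathcal M$ be the stochastic convolution of the noise term, from time $t/2$, with the kernel $e^{-\zeta s}p_s$. Its $p$th moments are $O(\zeta^{-p/4})$. Its increments satisfy the usual moment bounds uniformly in $\zeta$ and $K$. By Kolmogorov's criterion we can fix $\zeta$, independently of $K$, so that $|\mathcal M|\le\eta$ on the box with probability at least $1/2$. On that event, $y=u-\mathcal M$ satisfies, in distributions,
\[
(\partial_s-\tfrac12\partial_x^2)y\le C+\zeta-K1\{\eta\le u\le1-\eta\}.
\]

We construct a barrier. On $[t/2,t]$, let $b$ decrease linearly from $1-6\eta$ to $2\eta$, and let $\ell$ increase linearly from $d$ to $L'$. Let $\chi$ be a nondecreasing $C^2$ function that vanishes on $(-\infty,0]$ and equals $3(1-e^{-Mv})$ wherever this is at least $\eta$. Take $M\ge(\log3)/d$, and put
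\[
\bar y(s,x)=b(s)+\chi(|x|-\ell(s))\qquad\text{for }|x|\le\ell(s)+(\log3)/M .
\]
Then $y\le\bar y$ at time $t/2$ and on the lateral boundary, where $\bar y\ge2$.

Where $\chi\ge\eta$, we have $(\partial_s-\frac12\partial_x^2)\bar y\ge M^2/2-M\ell'-|b'|\ge C+\zeta$, once $M$ is large. Where $\chi\le\eta$ and $0<y-\bar y<\eta$, we have $\eta\le u\le1-\eta$, so the added drift is active. Thus, for large $K$, the function $y-\bar y$ is a subsolution of the heat equation on the set where $0<y-\bar y<\eta$. Apply the maximum principle up to the first time that $\max(y-\bar y)$ reaches $\eta/2$. It shows that $y\le\bar y$ throughout. Hence $u_t\le3\eta$ on $[-L',L']$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:edge}]
We use the fact that derivatives of $\bar V$ solve \eqref{lin}. Hughes and Perkins (2019) used the space derivative in this way for a half-line.

Let $S_s(y)$ be the probability that a Brownian motion started from $(s,y)$ and killed at rate $\bar V$ survives to time $t$. Write $S=S_0$. Then $\|\bar U_t\|=N\int_0^1S$, and $S_s\ge(1+Nt/2)^{-2}\ge N^{-C}$. Cutting the heat kernel at distance $\sqrt s\log N$ shows that, for large $N$,
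\begin{equation}\label{grad}
|(P_sf_1)'|\le2s^{-1/2}(\log N)\,P_sf_2\qquad\text{if }|f_1|\le f_2\text{ and }N^{-C}\le f_2\le1 .
\end{equation}

\emph{Step 1: reduction to an endpoint.} We have $S=P_{1/N}S_{1/N}-\int_0^{1/N}P_s(\bar V_sS_s)\,ds$. Also $\bar V\le N$, so $P_sS_s\le eS$ for $s\le1/N$. Thus \eqref{grad} gives $|S'|\le C\sqrt N(\log N)S$.

Since $\partial_s\bar V$ solves \eqref{lin}, the quantity
\[
-2\<S_s,\partial_s\bar V_s\>=\<S_s',\partial_x\bar V_s\>+\<S_s,\bar V_s^2\>
\]
does not depend on $s$. Equate its values at $s=t$ and as $s\downarrow0$, using $S'(0)=-S'(1)$. This gives
\[
N^2\int_0^1S=\<\bar V_t,\bar V_t\>+2NS'(1).
\]
By \eqref{basic}, $\<\bar V_t,\bar V_t\>\le Ct^{-3/2}$. The bound on $S'$ gives the lower estimate below directly, and the upper one through this identity:
\[
\frac{c\,NS(1)}{\sqrt N\log N}\le\|\bar U_t\|\le\frac C{Nt^{3/2}}+\frac{C\log N}{\sqrt N}\,NS(1).
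\]
It remains to prove that $NS(1)=N^{o(1)}t^{-\lambda_0}$.

\emph{Step 2: survival to time one.} Let $Y$ solve \eqref{lin} with killing rate $\bar V$ and $Y_0=N\delta_1$, so that $NS(1)=\<Y_1,S_1\>$. We claim that $\|Y_1\|\asymp1$.

The function $\partial_x\bar V$ solves \eqref{lin} from $N(\delta_0-\delta_1)$. By symmetry, $2\|Y_1\|\ge\|\partial_x\bar V_1\|\ge c$. For the upper bound, let $f(b)=\|V_1[N1_{[0,b]}]\|$. Then $f'(b)$ is $N$ times the probability of survival to time one from the endpoint $b$, or equally from $0$. This probability decreases with $b$, because the killing rate increases. So $f$ is concave, and $\|Y_1\|=f'(1)\le f(1)\le C$.

\emph{Step 3: survival after time one.} Put $t_1=\min(t,\log^4N)$. The killing rate is at most $2/s$, so
\[
t_1^{-2}P_{t_1-1}S_{t_1}\le S_1\le P_{t_1-1}S_{t_1}.
\]
It follows that $S_1(x)=N^{o(1)}S_1(0)$ uniformly for $|x|\le\log N$. This is trivial if $t_1=t$, and follows from \eqref{grad} otherwise. Since $Y_1\le Np_1(\cdot-1)$, the mass of $Y_1$ outside this range is smaller than every power of $N$. By Step 2, $NS(1)=N^{o(1)}S_1(0)$.

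Let stars denote the corresponding objects for the initial condition $\delta_0$. The same argument gives $\|U^*_t\|=N^{o(1)}S^*_1(0)$, and $\|U^*_t\|\asymp t^{-\lambda_0}$ by \eqref{mmp}. Finally,
\[
s\bar V_s(\sqrt s\,\cdot)=V_1[Ns1_{[0,1/\sqrt s]}],\qquad sV^*_s(\sqrt s\,\cdot)=V_1[\sqrt s\,\delta_0].
\]
By (a), both converge to $F$ as $s\to\infty$, uniformly in space and in $N\ge1$. Hence $\int_1^t\|\bar V_s-V^*_s\|_\infty\,ds=o(\log N)$, and $S_1(0)=N^{o(1)}S^*_1(0)$. This completes the proof.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}\small
\item Barnes, C., Mytnik, L., Sun, Z., 2024. On the coming down from infinity of coalescing Brownian motions. Ann. Probab. 52. arXiv:2211.15298.
\item Brezis, H., Peletier, L.A., Terman, D., 1986. A very singular solution of the heat equation with absorption. Arch. Ration. Mech. Anal. 95, 185--209.
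\item De, A., Durrett, R., 2007. Stepping-stone spatial structure causes slow decay of linkage disequilibrium and shifts the site frequency spectrum. Genetics 176, 969--981.
\item Durrett, R., Fan, W.-T., 2016. Genealogies in expanding populations. Ann. Appl. Probab. 26, 3456--3490.
\item Ewens, W.J., 1972. The sampling theory of selectively neutral alleles. Theor. Popul. Biol. 3, 87--112.
\item Fan, W.-T., Wakeley, J., 2024. Latent mutations in the ancestries of alleles under selection. Theor. Popul. Biol. 158. arXiv:2306.08142.
\item Gnedin, A., Pitman, J., 2006. Exchangeable Gibbs partitions and Stirling triangles. J. Math. Sci. 138, 5674--5685.
\item Handa, K., 1990. A measure-valued diffusion process describing the stepping stone model with infinitely many alleles. Stochastic Process. Appl. 36, 269--296.
\item Hughes, T., 2019. A boundary local time for one-dimensional super-Brownian motion and applications. Electron. J. Probab. 24. arXiv:1804.08687.
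\item Hughes, T., Perkins, E., 2019. On the boundary of the zero set of super-Brownian motion and its local time. Ann. Inst. H. Poincar\'e Probab. Stat. 55. arXiv:1802.03681.
\item Joyce, P., Tavar\'e, S., 1995. The distribution of rare alleles. J. Math. Biol. 33, 602--618.
\item Marcus, M., V\'eron, L., 1999. Initial trace of positive solutions of some nonlinear parabolic equations. Comm. Partial Differential Equations 24, 1445--1499.
\item Mueller, C., Mytnik, L., Perkins, E., 2017. On the boundary of the support of super-Brownian motion. Ann. Probab. 45. arXiv:1512.08610.
\item Mueller, C., Tribe, R., 1995. Stochastic p.d.e.'s arising from the long range contact and long range voter processes. Probab. Theory Related Fields 102, 519--545.
\item Shiga, T., 1988. Stepping stone models in population genetics and population dynamics. In: Stochastic Processes in Physics and Engineering. Reidel, 345--355.
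\item Shuai, Y., 2023. The site frequency spectrum for coalescing Brownian motion. arXiv:2308.07533.
\item Steiner, M.C., Rice, D.P., Biddanda, A., Ianni-Ravn, M.K., Porras, C., Novembre, J., 2025. Study design and the sampling of deleterious rare variants in biobank-scale datasets. Proc. Natl. Acad. Sci. USA 122, e2425196122.
\item Tribe, R., 1995. Large time behavior of interface solutions to the heat equation with Fisher--Wright white noise. Probab. Theory Related Fields 102, 289--311.
\item Wakeley, J., Fan, W.-T., Koch, E., Sunyaev, S., 2023. Recurrent mutation in the ancestry of a rare variant. Genetics 224, iyad049.
\end{list}
\end{document}
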